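\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[$k$-differentials on bordered surfaces]{Prescribed singularities and holonomy for $k$-differentials on bordered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real $k$-differentials, flat cone metric, holonomy, residue theorem, quadrangulation}

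\begin{document}

\begin{abstract}
A $k$-differential that is real along the boundary of a Riemann surface defines a flat cone metric with polygonal boundary. For every $k\geq4$, we determine which singularities and boundary signs occur for such differentials of finite area. Besides the Gauss--Bonnet and parity conditions, the only obstructions are an explicit family on the annulus and one pattern of quartic differentials on the pair of pants. This answers, for these $k$, a non-emptiness question of Zhu. For arbitrary real angles, we also prove that every holonomy that is nontrivial on closed curves is realized, except possibly holonomy of order two in genus one. When the boundary has no corners, the residue theorem is the only obstruction to prescribing the holonomy. As an application, we classify the irregular vertices of triangulations and quadrangulations of all compact surfaces with boundary.
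\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a compact connected Riemann surface of genus $g$ with $b\geq1$ boundary components. A meromorphic $k$-differential $\xi$ on $S$ is \emph{real} if it takes real values on vectors tangent to $\partial S$. Equivalently, it extends to the double of $S$ and is invariant under the anti-holomorphic involution. The metric $|\xi|^{1/k}$ is then flat and has polygonal boundary. A singularity of multiplicity $m>-k$ is a cone point of angle $2\pi(m+k)/k$ if it is interior, and a \emph{corner} of angle $\pi(m+k)/k$ if it lies on $\partial S$. The corners cut $\partial S$ into \emph{sides}, and $\xi$ has a constant sign on the positive tangent vectors of each side.

On closed surfaces, the possible singularities are known. They were determined by Masur and Smillie \cite{MS} for $k=2$ and by Gendron and Tahar \cite{GTk} for general $k$. For $k=4$ and $k=6$ the question is closely tied to the older problem of prescribing the irregular vertices of a quadrangulation or a triangulation; see \cite{JJ,JT,IKRSS}. It is also the existence problem for seamless parametrizations in geometry processing \cite{CSZZ}, where one often prescribes the holonomy as well \cite{Shen}.

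Zhu \cite{Zhu} recently solved the holonomy problem for quadrangulations of closed surfaces. He points out in \cite[Section 6.3]{Zhu} that aligning a parametrization with given curves requires the non-emptiness of strata of $k$-differentials invariant under an anti-holomorphic involution. He leaves this open, expecting such strata to be non-empty whenever the Gauss--Bonnet formula and a parity constraint allow it. Our first goal is to decide this question for doubles of bordered surfaces.

\begin{defn}\label{def:signed}
A \emph{signed $k$-pattern} on a compact connected oriented surface $S$ with $\partial S\neq\emptyset$ consists of a finite set $P\subset S$, a nonzero integer $m(p)>-k$ for each $p\in P$, and a sign $\varepsilon(s)$ for each side $s$, that is, each component of $\partial S\setminus P$. We require that
\[
2\sum_{p\in P\setminus\partial S}m(p)+\sum_{p\in P\cap\partial S}m(p)=-2k\chi(S)\,,
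\]
and that the sign changes at a corner $p$ exactly when $m(p)$ is odd. The pattern is \emph{realizable} if, for some complex structure on $S$, a real $k$-differential has exactly these singularities and signs.
\end{defn}

Thus the distribution of the corners among the boundary components, and their cyclic orders, are part of the data. A boundary component $C$ is \emph{balanced} if the multiplicities of its corners add up to zero. In that case we can attach to its sides integers $n_s$ such that $(-1)^{n_s}=\varepsilon(s)$ and $n_s$ drops by $m(p)$ when we pass a corner $p$ in the positive direction. Let $I(C)$ be the open interval $(\min n_s,\max n_s)$, or the single point $n_s$ if $C$ has no corner. It is well defined up to translation by $2\ZZ$.

\begin{thm}\label{thm:main}
Let $k\geq4$. A signed $k$-pattern is realizable if and only if it is not one of the following.
\begin{enumerate}
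\item $S$ is an annulus with no interior singularity, its boundary components $C_1,C_2$ are balanced, and the set of differences $I(C_1)-I(C_2)$ does not meet $k+2\ZZ$.
\item $k=4$, $S$ is a pair of pants, all signs are equal, and the only singularities are two corners of multiplicities $2$ and $6$ on the same boundary component.
\end{enumerate}
\end{thm}

Case (1) occurs only when the lengths of $I(C_1)$ and $I(C_2)$ add up to at most $2$. For meshes the statement becomes more concrete. By a \emph{$4$-mesh} we mean a decomposition into quadrilaterals glued edge to edge, and by a \emph{$6$-mesh} a decomposition into triangles. Let $d(v)$ be the number of angles of faces at a vertex $v$. The vertex is \emph{regular} if it is interior with $d(v)=k$, or on the boundary with $d(v)=k/2$.

\begin{cor}\label{cor:mesh}
Let $k\in\{4,6\}$ and let $S$ be a compact connected surface with non-empty boundary, orientable or not. Prescribe finitely many irregular vertices $v\in S$ and numbers $d(v)\geq1$ such that
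\[
\sum_{v\notin\partial S}\bigl(k-d(v)\bigr)+\sum_{v\in\partial S}\bigl(k/2-d(v)\bigr)=k\chi(S)\,.
\]
There is a $k$-mesh with exactly these irregular vertices, except in the following two cases, where there is none.
\begin{enumerate}
\item $S$ is an annulus, there is at least one irregular vertex, all of them lie on one boundary component, and $d(v)$ alternates between $k/2-1$ and $k/2+1$ along it.
\item $k=4$, $S$ is a pair of pants, and there are exactly two irregular vertices, lying on the same boundary component, with $d(v)=3$ and $d(v)=5$.
\end{enumerate}
\end{cor}

Our second goal is to prescribe the holonomy. Here we allow arbitrary positive real angles subject to the Gauss--Bonnet formula. A \emph{holonomy datum} $\rho$ assigns a rotation to each closed curve and to each arc joining two sides, compatibly with the angles; see Section~\ref{sub:hol}. We denote by $G(\rho)\subset U(1)$ the group of its values on closed curves.

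\begin{thm}\label{thm:hol}
Prescribe positive cone angles, positive corner angles and a holonomy datum $\rho$ on $S$. Assume that $G(\rho)\neq\{1\}$, and that $G(\rho)\neq\{\pm1\}$ if $g=1$. Then some flat metric with geodesic sides has these angles and this holonomy.
\end{thm}

If $G(\rho)=\{1\}$, then $\rho$ assigns to each side $s$ a direction $u_s\in U(1)$, up to a common rotation. The residue theorem gives the necessary condition
\begin{equation}\label{eq:res}
\sum_s \ell_su_s=0\quad\text{for some real numbers }\ell_s>0\,.
\end{equation}

\begin{thm}\label{thm:smooth}
Prescribe positive cone angles and a holonomy datum $\rho$ on $S$, with no corners. They are realized by a flat metric with geodesic boundary if and only if either $G(\rho)\neq\{1\}$, or $G(\rho)=\{1\}$ and \eqref{eq:res} holds.
\end{thm}

When there are corners, further obstructions appear in both cases excluded from Theorem~\ref{thm:hol}. We give examples in Section~\ref{sub:ex} but do not classify them. We also do not prove an analogue of Theorem~\ref{thm:main} for $k\leq3$, and we do not treat alignment with curves in the interior of $S$, where lengths on the two banks must match.

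Several tools come from the theory of closed surfaces. Lemma~\ref{lem:sub} is a bordered version of the submersion theorem of Veech \cite{Ve}; see also \cite{ABW}. Splitting of singularities is a standard operation on strata \cite{EMZ,BCGGM}. The construction that attaches cylinders to a convex polygon is taken from \cite{GTab}. The use of orbit closures of the mapping class group follows Kapovich \cite{Kap}.

\smallskip
\paragraph{\bf Organization of the paper:}
\begin{itemize}
\item Section~\ref{sec:flat} sets up flat metrics with boundary and their holonomy.
\item Section~\ref{sec:def} shows how to split singularities and create boundary components while keeping the holonomy fixed.
\item Section~\ref{sec:blocks} constructs the surfaces to which these operations are applied.
\item Section~\ref{sec:hol} proves Theorems~\ref{thm:hol} and~\ref{thm:smooth} and gives examples.
\item Section~\ref{sec:strata} proves Theorem~\ref{thm:main}.
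\item Section~\ref{sec:mesh} deduces Corollary~\ref{cor:mesh}.
\end{itemize}

\section{Flat surfaces with boundary}\label{sec:flat}

Until Section~\ref{sec:mesh}, the surface $S$ is oriented, of genus $g$, with boundary components $C_1,\dots,C_b$ and $b\geq1$.

\subsection{Patterns and metrics}

A \emph{pattern} is a finite set $P\subset S$ with a real \emph{order} $a(p)$ for each $p\in P$, such that
\begin{equation}\label{eq:GB}
2\sum_{p\in P\setminus\partial S}a(p)+\sum_{p\in P\cap\partial S}a(p)=-2\chi(S)\,.
\end{equation}
Points of order zero may be added or forgotten at will. We write $S^\circ=S\setminus P$, and $B_j$ for the sum of the orders of the corners on $C_j$. The component $C_j$ is \emph{balanced} if $B_j=0$, and \emph{straight} if it has no corner.

A \emph{flat metric with this pattern} is a complex structure on $S$ together with a flat conformal metric on $S^\circ$ that has geodesic sides and has the form $e^{u}|z|^{a(p)}|dz|$ near each $p\in P$, with $u$ smooth. Positive angles correspond to orders $>-1$. In intermediate steps we allow all real orders. A $k$-differential of multiplicity $m$ at $p$ gives the order $m/k$.

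For each complex structure and each pattern, such a metric exists and is unique up to scale. On the double of $S$ this is the theorem of Troyanov \cite{Tr}. Its proof consists in solving a Poisson equation whose solvability condition is \eqref{eq:GB}, and it applies to all real orders. By uniqueness the metric is invariant under the involution, so the sides are geodesic.

\subsection{Holonomy and markings}\label{sub:hol}

Locally a flat metric is $|\omega|$ for a holomorphic one-form $\omega$, unique up to a factor in $U(1)$. Continuation along a closed curve multiplies $\omega$ by an element of $U(1)$. For an arc joining two sides, we continue $\omega$ along it and divide its value on the positive unit tangent vector of the final side by the corresponding value on the initial side. This defines the \emph{holonomy}
\[
\rho\colon H_1(S^\circ,\partial S^\circ;\ZZ)\longrightarrow U(1)\,.
\]
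It equals $e^{2\pi\ii a(p)}$ on a small loop around an interior point $p$. It equals $e^{-\pi\ii a(p)}$ on a small arc around a corner $p$, going from the incoming side to the outgoing side.

A \emph{holonomy datum} is any homomorphism with these local values. It is \emph{realizable} if it is the holonomy of a flat metric with the given pattern. The holonomy data form a torsor under $H^1(S,\partial S;U(1))$, a torus of dimension $2g+b-1$. A loop parallel to $C_j$ has holonomy $e^{-\pi\ii B_j}$.

A \emph{marking} consists of the following objects in $S^\circ$:
\begin{itemize}
\item a side $s_j$ of each $C_j$;
\item $g$ disjoint pairs $(\gamma_i,\delta_i)$ of simple closed curves with a single positive intersection;
\item disjoint simple arcs $\lambda_j$ from $s_1$ to $s_j$, for $2\leq j\leq b$, which avoid these curves and leave $s_1$ in the order of their indices.
\end{itemize}
The values of $\rho$ on $\gamma_i,\delta_i,\lambda_j$ are free coordinates on the torus of data. By the classification of surfaces, two markings with the same sides differ by a homeomorphism fixing $P$. Hence, to realize $\rho$, it suffices to construct a flat surface with the same pattern and \emph{some} marking with the same sides and values.

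If $G(\rho)=\{1\}$ and all angles are positive, then $\omega$ is single-valued and integrable along $\partial S$. The identity $\int_{\partial S}\omega=0$ is \eqref{eq:res}, where $\ell_s$ is the length of $s$.

\section{Deformations with fixed holonomy}\label{sec:def}

\begin{defn}
A pattern with a holonomy datum is \emph{abelian} if all orders are non-negative integers, $G(\rho)=\{1\}$, and $\rho=\pm1$ on every arc joining two sides. Otherwise it is \emph{flexible}. We use the same words for flat surfaces.
\end{defn}

Every flat disc is flexible, since \eqref{eq:GB} forces a negative order.

\subsection{Variation of the holonomy}

\begin{lem}\label{lem:sub}
Let $S$ be a flexible flat surface and $D$ a small disc in the interior of $S^\circ$. There is a family of complex structures, parametrized by $t$ near $0\in\RR^{2g+b-1}$ and equal to the given one for $t=0$ and outside $D$, such that the holonomy $t\mapsto\rho_t$ of the associated flat metrics is a local diffeomorphism. In particular, the realizable flexible data form an open set.
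\end{lem}

\begin{proof}
Let $z=x+\ii y$ be a flat coordinate on $D$ and let $\nu$ be a smooth complex function with compact support in $D$. For small real $t$, replace the metric on $D$ by $|dz+t\nu\,d\bar z|$. The flat metric in the new conformal class is obtained by multiplying by $e^{u_t}$. Here $u_t$ solves a Neumann problem on $S$, and can be chosen smooth in $t$ with $u_0=0$.

The first variation of the connection form of the coframe $dz+t\nu\,d\bar z$ is, up to sign, $\eta=2\Ima(\nu_z\,d\bar z)$. The conformal factor contributes $\pm{*d\dot u}$. Therefore the derivative of the holonomy is, up to sign, the class in $H^1(S,\partial S;\RR)$ of the closed form $\eta\pm{*d\dot u}$.

Suppose that these classes do not span. By Lefschetz duality they are all annihilated by a nonzero class in $H^1(S;\RR)$. By Hodge theory on the double, this class is represented by $\Rea\alpha$, where $\alpha$ is holomorphic and $\Ima\alpha$ vanishes along $\partial S$. Stokes' formula gives
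\[
\int_S{*d\dot u}\wedge\Rea\alpha=-\int_Sd\dot u\wedge\Ima\alpha=0\,.
\]
Writing $\alpha=f\,dz$ on $D$, we obtain for every $\nu$
\[
0=\int_D\eta\wedge\Rea\alpha=2\Rea\int_D\nu_zf\,dx\,dy=-2\Rea\int_D\nu f'\,dx\,dy\,.
\]
Hence $f$ is a nonzero constant. By analytic continuation, the metric is a multiple of $|\alpha|$ on all of $S$. The surface is then abelian, a contradiction. We conclude by choosing $2g+b-1$ functions $\nu$ whose classes form a basis.
\end{proof}

We will combine this with a standard consequence of degree theory.
\begin{itemize}
\item[$(\ast)$] Let $F$ be a local homeomorphism between manifolds at $t_0$. If continuous maps $F_r$ converge to $F$ uniformly near $t_0$ as $r\to0$, then $F(t_0)$ lies in the image of $F_r$ for small $r$.
\end{itemize}

\subsection{Splitting a singularity}

To \emph{split} an interior point is to replace it by finitely many nearby points with the same total order. To split a boundary point is to replace it by nearby corners, in any prescribed succession, and nearby interior points, with the same total order when interior points are counted twice. The point being split may have order zero. We always take the marking disjoint from a neighborhood of this point.

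\begin{lem}\label{lem:split}
Given a flexible flat surface with a marking, every splitting of one of its points is realized by a flexible flat surface with the same holonomy on the marking.
\end{lem}

\begin{proof}
Take the family of Lemma~\ref{lem:sub}, with $D$ away from the point. For each $t$, place the new points at $z=rz_1,\dots,rz_N$ in a fixed coordinate centered at the old one. The new flat metric is the old one multiplied by the exponential of a linear combination of Green functions of the double. The coefficients of this combination add up to zero and its poles all tend to the old point, or to its mirror image, with total weight zero at each. Hence, away from that point, the new metric converges smoothly to the old one as $r\to0$, uniformly in $t$. The holonomy on the marking thus converges to $\rho_t$, and $(\ast)$ applies.

If the new surface were abelian, the old one would be abelian too. So the new surface is flexible.
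\end{proof}

\subsection{Opening a boundary component}

\begin{lem}\label{lem:open}
Let $S$ be a flexible flat surface with a marking, and let $q$ be an interior point of order $c\neq-1$. Replace $q$ by a new boundary component with a single corner of order $2c+2$, and extend the marking by an arc to this component. The new pattern is realized by a flexible flat surface with the same holonomy on the old marking and any prescribed holonomy on the new arc.
\end{lem}

\begin{proof}
Choose a coordinate disc $|z|\leq1$ centered at $q$ that avoids the old marking and the other points of $P$. Take the family of Lemma~\ref{lem:sub}, with $D$ outside this disc. On the disc, the flat metric with parameter $t$ is $e^{v_t}|z|^c|dz|$ with $v_t$ harmonic.

For small $r>0$ and $\phi\in\RR$, remove $\{|z|<r\}$ and put the corner at $\epsilon=re^{\ii\phi}$. Consider
\[
\omega_\epsilon=z^c(1-\epsilon/z)^{2c+2}\,dz\,.
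\]
At $z=\epsilon e^{\ii\theta}$ with $0<\theta<2\pi$, we have $1-\epsilon/z=2\sin(\theta/2)e^{\ii(\pi-\theta)/2}$. Therefore
\begin{equation}\label{eq:dir}
\arg\omega_\epsilon(\partial_\theta)=\tfrac{\pi}{2}+(c+1)(\phi+\pi)\,.
\end{equation}
So the circle $|z|=r$ is geodesic for $|\omega_\epsilon|$, with one corner of order $2c+2$.

Let $\kappa$ be a cut-off function on the disc, equal to $1$ for $|z|\leq1/2$ and to $0$ near $|z|=1$. Put
\[
\psi=(2c+2)\log|1-\epsilon/z|+v_t(r^2/\bar z)-v_t(0)\,.
\]
The old metric multiplied by $e^{\kappa\psi}$ has the required singularities and geodesic sides. It is flat outside the ring $A=\{1/2\leq|z|\leq1\}$. Moreover, $\psi$ and its derivatives are $O(r)$ for $|z|\geq1/4$.

The flat metric with the new pattern is obtained by multiplying further by $e^u$. The function $u$ satisfies the Neumann condition, and $\Delta u$ is supported in $A$, has integral zero, and is $O(r)$ together with its derivatives. If $\bar u$ is the mean of $u$ over $A$, the Poincar\'e inequality on $A$ gives
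\[
\|du\|_{L^2}^2=-\int_A(u-\bar u)\Delta u\leq Cr\,\|du\|_{L^2}\,.
\]
By elliptic estimates, $du=O(r)$ uniformly outside $\{|z|<1/4\}$. Hence the holonomy on the old marking converges to $\rho_t$.

For the new arc, take a fixed arc from $s_1$ to $z=1/4$, followed by a simple path in $r\leq|z|\leq1/4$ that ends at $-\epsilon$ and along which $\arg z$ increases by $\phi+\pi$. It depends continuously on $\phi$. On this ring the flat metric is $e^V|\omega_\epsilon|$, where
\[
V=v_t(z)+v_t(r^2/\bar z)-v_t(0)+u
\]
is harmonic and has zero normal derivative on $|z|=r$. So $V$ has a single-valued conjugate $\tilde V$, which is constant on $|z|=r$. Normalize it by $\tilde V(1/4)=0$. The mean of the holomorphic function $V+\ii\tilde V$ is the same on all concentric circles. Thus the value of $\tilde V$ on $|z|=r$ equals its mean on $|z|=1/4$, and this mean converges to a continuous function of $t$ alone.

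By \eqref{eq:dir}, the holonomy on the extended marking converges, locally uniformly in $(t,\phi)$, to
\[
F(t,\phi)=\bigl(\rho_t,\ \sigma(t)\,e^{\ii(c+1)\phi}\bigr)
\]
with $\sigma$ continuous. Since $c\neq-1$, there is $\phi_0$ such that $F(0,\phi_0)$ is the prescribed datum, and $F$ is a local homeomorphism at $(0,\phi_0)$. Now apply $(\ast)$.

If the new surface were abelian, then $2c+2$ would be a positive even integer and the old surface would be abelian. So the new surface is flexible.
\end{proof}

\subsection{Reduction to one corner}

Fix a pattern, a datum $\rho$ and a marking. Let $J$ be the set of indices $j\geq2$ for which $C_j$ is balanced. The \emph{reduction} of these data is the surface $S'$ of genus $g$ with boundary components $C_1$ and $C_j$, $j\in J$, and with a single marked point, of order $-2\chi(S')$, on $C_1$. Its holonomy datum has the same values as $\rho$ on $\gamma_i$, $\delta_i$ and $\lambda_j$, $j\in J$.

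\begin{prop}\label{prop:red}
If the reduction is flexible and realizable, then $\rho$ is realizable.
\end{prop}

\begin{proof}
Use Lemma~\ref{lem:split} to split the marked point of $S'$ into the corners of $C_1$, the interior points of $P$, and one interior point of order $B_j/2-1$ for each $j\geq2$ outside $J$. The total order is correct by \eqref{eq:GB}. These last orders differ from $-1$. So Lemma~\ref{lem:open} turns the corresponding points into boundary components $C_j$, each with one corner of order $B_j$ and with the required value of $\rho(\lambda_j)$.

Finally, split each such corner into the corners of $C_j$. For $j\in J$, do the same with a point of order zero on $C_j$. In each splitting we list the corners starting from the end of $s_j$, so that the old side becomes $s_j$.
\end{proof}

\section{Building blocks}\label{sec:blocks}

\subsection{Polygons and cylinders}

On a translation surface, the \emph{period} of a boundary component is the integral of $\omega$ along it.

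\begin{lem}\label{lem:poly}
Let $v_1,\dots,v_N$ be nonzero complex numbers with sum zero, where $N\geq3$.
\begin{enumerate}
\item Suppose that they are not all parallel. Then there is a translation surface of genus zero with boundary periods $v_1,\dots,v_N$ whose only singularity is a corner on the first boundary component.
\item Suppose that they are not all parallel, or that no non-empty proper subsum vanishes. Then there is a translation surface of genus zero with straight boundary components of periods $v_1,\dots,v_N$ and a single interior singularity.
\end{enumerate}
\end{lem}

\begin{proof}
If the $v_j$ are not all parallel, then, sorted by argument, they are the edges of a convex polygon with non-empty interior. To attach a cylinder to an edge, we glue a rectangle to it and identify the two sides of the rectangle perpendicular to that edge. This identifies the endpoints of the edge and creates a straight boundary component with the same period.

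Attaching cylinders to all edges except $v_1$ identifies all vertices to one corner, of angle $(2N-3)\pi$. Attaching cylinders to all edges gives instead one interior point, of angle $(2N-2)\pi$. In both cases \eqref{eq:GB} shows that the genus is zero.

If no proper subsum vanishes, \cite[Theorem 1.2]{GTiso} states that there are $(N-2)!$ one-forms on the sphere with a single zero and $N$ simple poles with these periods. Take one of them and truncate its half-infinite cylinders.
\end{proof}

Handles are obtained as follows. Suppose that two straight boundary components have periods $r$ and $-\zeta r$ with $\zeta\in U(1)$. They have the same length, so we can glue them isometrically into a closed geodesic $\gamma$. Then $\rho(\gamma)=1$, and $\rho(\delta)=\zeta$ for a suitably oriented curve $\delta$ that crosses $\gamma$ once and crosses no other seam. We orient $\gamma$ so that the intersection is positive.

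\subsection{Annuli}

\begin{lem}\label{lem:ann1}
On an annulus with straight boundary, consider a pattern with an interior point of nonzero integer order. Every holonomy datum is flexible and realizable.
\end{lem}

\begin{proof}
Some order is negative by \eqref{eq:GB}, so the datum is flexible. Write $S=(\RR/\ZZ)\times[0,1]$ and place the points of $P$ at distinct heights. Let $p$ have nonzero integer order. Move $p$ once around its horizontal circle, dragging the arc $\lambda_2$ by an isotopy.

Take $\lambda_2$ smooth and orthogonal to the boundary. Its total geodesic curvature is then, up to an additive constant, a continuous real lift of $\arg\rho(\lambda_2)$. At the end of the motion the metric is the initial one, and the arc passes on the other side of $p$. By the Gauss--Bonnet formula, the lift has changed by $\pm2\pi a(p)$. Hence $\rho(\lambda_2)$ has taken every value in $U(1)$.
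\end{proof}

\begin{lem}\label{lem:ann2}
Consider a signed $k$-pattern on an annulus with balanced boundary components and no interior singularity. It is realizable if and only if $I(C_1)-I(C_2)$ meets $k+2\ZZ$.
\end{lem}

\begin{proof}
Suppose that $\xi$ realizes it. Write $S=\{0\leq\Ima z\leq T\}/\ZZ$, with $C_1$ at the bottom. On the strip, write $\xi=e^{k(u+\ii\theta)}dz^k$ with $u+\ii\theta$ holomorphic. The function $u$ is periodic, and $\theta$ is bounded near the corners. The boundary values of $\theta$ are $\pi n_s/k$ on $C_1$ and $\pi n_s/k-\pi$ on $C_2$, for integers $n_s$ as in the introduction. Since $C_1$ is balanced, $\theta$ is periodic too.

It follows that $u+\ii\theta$ has the same mean on all horizontal circles. So the means of $\theta$ on $C_1$ and $C_2$ agree. These means are averages of the boundary values with positive weights, and hence $I(C_1)$ meets $I(C_2)-k$.

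Conversely, translate $I(C_2)$ by an even integer so that $I(C_1)$ meets $I(C_2)-k$. We can then place the corners so that the two step functions above have the same mean. Their bounded harmonic extension $\theta$ has zero flux, so it is the imaginary part of a periodic holomorphic function $u+\ii\theta$. The differential $e^{k(u+\ii\theta)}dz^k$ has the required signs, and the jumps of $\theta$ give the required multiplicities.
\end{proof}

\section{Realization of the holonomy}\label{sec:hol}

\subsection{The case of nontrivial holonomy}

\begin{proof}[Proof of Theorem~\ref{thm:hol} for $g\geq1$]
Put $H=\{1\}$ if $g\geq2$ and $H=\{\pm1\}$ if $g=1$. By assumption $G(\rho)\not\subset H$.

We first choose a marking for which $\rho(\gamma_1)$ or $\rho(\delta_1)$ lies outside $H$. If the values on all pairs $(\gamma_i,\delta_i)$ lie in $H$, then some loop around an interior point or a boundary component has holonomy outside $H$, and we slide $\gamma_1$ over it. Otherwise we renumber the pairs. The arcs $\lambda_j$ are chosen afterwards.

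Changing the marking inside the $i$-th handle lets $\mathrm{SL}_2(\ZZ)$ act on $(\rho(\gamma_i),\rho(\delta_i))\in U(1)^2$ and leaves the other values unchanged. If these two values generate a finite group, the orbit contains a pair $(1,\zeta_i)$, where $\zeta_i$ generates that group. Otherwise the orbit is dense, and we put $\zeta_i=\ii$. Realizable flexible data form an open set by Lemma~\ref{lem:sub}. It therefore suffices to treat the case
\[
\rho(\gamma_i)=1,\qquad\rho(\delta_i)=\zeta_i,\qquad\zeta_1\notin H\,.
\]

We realize the reduction. Put $v_j=\rho(\lambda_j)$ for $j\in J$ and $r_i=\ii$ for $2\leq i\leq g$. Choose a real number $v_1>0$ such that
\[
\Sigma=v_1+\sum_{j\in J}v_j+\sum_{i=2}^g(1-\zeta_i)r_i\neq0\,,
\]
and put $r_1=-\Sigma/(1-\zeta_1)$. The vectors $v_1$, $v_j$, $r_i$, $-\zeta_ir_i$ are nonzero and add up to zero. They are not all parallel: compare $v_1$ with $r_2$ if $g\geq2$, and $r_1$ with $\zeta_1r_1$ if $g=1$.

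Apply Lemma~\ref{lem:poly}(1) and glue the boundary components of periods $r_i$ and $-\zeta_ir_i$ for each $i$. This realizes the reduction, which is flexible because $\zeta_1\neq1$. We conclude by Proposition~\ref{prop:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol} for $g=0$]
Replace each unbalanced $C_j$ with $j\geq2$ by an interior point of order $B_j/2-1$, and make each $C_j$ with $j\in J$ straight. The loops around the interior points of the new pattern generate $G(\rho)$. So one of these points, say $q$, has an order $a\notin\ZZ$. In particular the new data are flexible, and by Lemmas~\ref{lem:split} and~\ref{lem:open} it suffices to realize them.

Start from a flat disc with boundary $C_1$ that carries all points of the new pattern, except that $q$ has order $a-|J|$. This satisfies \eqref{eq:GB}. We show how to add one straight boundary component, with prescribed holonomy on its arc, while raising the order $c\notin\ZZ$ of $q$ by one.

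Since $c\notin\ZZ$, there is a coordinate near $q$ in which the metric is exactly $|z|^c|dz|$. Take a second flat disc, with straight boundary and two interior points of orders $-2-c$ and $c+1$. Near the first of them its metric is $|w|^{-2-c}|dw|$ in a suitable coordinate. For small $\epsilon=re^{\ii\phi}$, remove the discs $|z|<\sqrt r$ and $|w|<\sqrt r$ and glue by $zw=\epsilon$. We have
\[
z^c\,dz=-\epsilon^{c+1}\,w^{-2-c}\,dw\,,
\]
so the metrics match after the second one is rescaled.

The holonomy on the old marking is unchanged. As $\phi$ runs through $\RR$, the holonomy along a continuously varying arc to the new component is a constant times $e^{\ii(c+1)\phi}$, so it takes every value. Performing this step $|J|$ times finishes the proof.
\end{proof}

\subsection{The case of straight boundary}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Necessity was shown in Section~\ref{sub:hol}. By Theorem~\ref{thm:hol}, two cases remain. Given a marking, write $u_1=1$ and $u_j=\rho(\lambda_j)$.

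Suppose first that $g=1$ and $G(\rho)=\{\pm1\}$. Sliding $\gamma_1$ and using $\mathrm{SL}_2(\ZZ)$ as above, we choose the marking so that $\rho(\gamma_1)=1$ and $\rho(\delta_1)=-1$. For generic $\ell_j>0$, put $r=-\frac12\sum\ell_ju_j$. Then no non-empty proper subsum of $\ell_1u_1,\dots,\ell_bu_b,r,r$ vanishes. Apply Lemma~\ref{lem:poly}(2) and glue the last two boundary components. The result is flexible, and Lemma~\ref{lem:split} splits its singularity into the prescribed ones.

Suppose now that $G(\rho)=\{1\}$ and $\sum\ell_ju_j=0$ with all $\ell_j>0$. Then $b\geq2$ and all orders are positive integers. If $S$ is an annulus, there is no singularity and we take a cylinder. Otherwise consider the vectors
\[
\ell_1u_1,\dots,\ell_bu_b,\ \ii,-\ii,\ \dots,\ \ii,-\ii\,,
\]
with $g$ pairs at the end. If they are all parallel, then $g=0$. In that case we choose $(\ell_j)$ generically in the hyperplane $\sum\ell_ju_j=0$, so that no proper subsum vanishes. Lemma~\ref{lem:poly}(2) now applies. Gluing the $g$ pairs gives a translation surface with the required boundary directions and one interior zero. This zero can be broken into zeros of any positive integer orders with the same sum, by a surgery inside a small disc \cite[Section 8.1]{EMZ}.
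\end{proof}

\subsection{Examples}\label{sub:ex}

We will use the following fact. On a curve of genus two, every holomorphic quadratic differential is a product of two holomorphic one-forms. Its divisor is therefore a sum of two fibers of the hyperelliptic map. In particular it is never of type $(1,3)$, and if it is of type $(4)$ then the differential is a square; compare \cite{MS}.

\begin{ex}
Let $S$ be a torus with one boundary component and one corner of angle $3\pi$. No datum with $G(\rho)=\{\pm1\}$ is realizable. Indeed, $\omega^2$ would extend to the double as a quadratic differential of type $(4)$. It would be a square, forcing $G(\rho)=\{1\}$.
\end{ex}

\begin{ex}
Condition \eqref{eq:res} is not sufficient when there are corners. Let $S$ be a pair of pants with four corners of angle $3\pi/2$ on $C_1$, and with $C_2$ and $C_3$ straight and both of direction $1$. The four directions of $C_1$ positively span $\CC$, so \eqref{eq:res} holds.

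In a realization, the height function $\Ima\int\omega$ would be single-valued. It increases as one enters $S$ from $C_2$ or $C_3$, so its maximum lies on $C_1$. Since it is affine on each side, the maximum is attained at a corner. This is impossible at an angle larger than $\pi$.
\end{ex}

\section{Non-emptiness of real strata}\label{sec:strata}

In this section we prove Theorem~\ref{thm:main}. A signed $k$-pattern gives a pattern with orders $m(p)/k$. For a given marking, it is realizable if and only if some datum with
\begin{equation}\label{eq:kdatum}
\rho(\gamma_i)^k=\rho(\delta_i)^k=1,\qquad\rho(\lambda_j)^k=\varepsilon(s_1)\varepsilon(s_j)
\end{equation}
is realizable. Indeed, one takes $\xi=\varepsilon(s_1)\omega^k$, with $\omega$ positive along $s_1$.

\subsection{The exceptions}

Case (1) is not realizable by Lemma~\ref{lem:ann2}.

In case (2) we may assume that all signs are positive. The three numbers $B_j$ are $2,0,0$, so the holonomy is trivial on closed curves and $\xi=\omega^4$ on $S^\circ$. Then $\omega^2$ is real along $\partial S$. It extends to the double, which has genus two, as a quadratic differential of type $(1,3)$. This is impossible by the fact recalled in Section~\ref{sub:ex}.

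\subsection{The general construction}\label{sub:general}

We now realize all other patterns. If $g\geq1$, take for $\rho(\gamma_1)$ a primitive $k$-th root of unity and apply Theorem~\ref{thm:hol}. That theorem also applies if $g=0$ and the holonomy is nontrivial on closed curves. So we assume from now on that $g=0$, that all interior orders are positive integers, and that all $B_j$ are even integers.

Let $N$ be the number of balanced boundary components. We are free to choose which component is $C_1$, and to choose the sides $s_j$.

\smallskip
\emph{The case $N\leq1$.} We can arrange $J=\emptyset$. The reduction is a disc, so Proposition~\ref{prop:red} applies.

\smallskip
\emph{The case $N=b=2$.} There is no interior singularity by \eqref{eq:GB}, and Lemma~\ref{lem:ann2} applies.

\smallskip
\emph{The case $N\geq3$ and $b\geq4$.} We can arrange $|J|\geq3$. Since $k\geq4$, every half-open arc of length $\pi/2$ contains a value of $\rho(\lambda_j)$ allowed by \eqref{eq:kdatum}. Choose three of the values $\rho(\lambda_j)$, $j\in J$, with arguments in
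\[
[\pi/4,3\pi/4),\qquad[3\pi/4,5\pi/4),\qquad[5\pi/4,7\pi/4)\,.
\]
Together with $1$, they positively span $\CC$. Hence $1$ and all the $\rho(\lambda_j)$, $j\in J$, satisfy a linear relation with positive coefficients. Lemma~\ref{lem:poly}(1) realizes the reduction. It is flexible because its sides are not all parallel, so Proposition~\ref{prop:red} applies.

\smallskip
\emph{The cases $N=b=3$ and $N=2<b$.} We can arrange $J=\{2,3\}$. Condition \eqref{eq:kdatum} is satisfied by
\[
\rho(\lambda_2)=e^{\ii(\pi-x)},\qquad\rho(\lambda_3)=e^{\ii(\pi+y)}
\]
for suitable $x,y\in\{\pi/k,2\pi/k\}$. If $x+y<\pi$, these two values and $1$ positively span $\CC$, and we conclude as before. The inequality fails only if $k=4$ and $s_1,s_2,s_3$ have the same sign.

\subsection{The remaining quartic patterns}

Varying $C_1$ and the sides $s_j$ in the last argument, we are left with the following situation: $k=4$, all signs are equal, say positive, and either $N=b=3$ or $N=2<b$. All corners then have even multiplicity, so their orders lie in $\frac12\ZZ$.

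Suppose that a balanced component $C$ has corners. Replace it by a straight component of negative sign. The new pattern is realizable by Section~\ref{sub:general}. The interval $I(C)$ has distinct even endpoints, so it contains an odd integer. By Lemma~\ref{lem:ann2} there is an annulus bounded by $C$ and by a straight component of negative sign. After rescaling, we glue the two surfaces along their straight negative components and obtain the required pattern. So we may assume that all balanced components are straight.

If $N=b=3$, then \eqref{eq:GB} leaves a single interior point, of order $1$. We take $\xi=\omega^4$ on the surface given by Lemma~\ref{lem:poly}(2) for the periods $2,-1,-1$.

Now let $N=2<b$. Replace every unbalanced $C_j$ by an interior point of integer order $B_j/2-1\neq-1$. This gives a pattern on an annulus with straight boundary. If one of its orders is nonzero, we apply Lemma~\ref{lem:ann1}, and then Lemmas~\ref{lem:open} and~\ref{lem:split}. Otherwise $S$ has no interior singularity, and $B_j=2$ for every unbalanced component.

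\smallskip
\emph{The case $b\geq4$.} Slit a flat cylinder with horizontal boundary along a short horizontal segment in its interior. Glue the two horizontal sides of a rectangle to the two banks of the slit. The vertical sides of the rectangle become two new boundary components, each with one corner of angle $3\pi$, that is, of order $2$. The sides of this surface are not all parallel, so it is flexible, and $dz^4$ is positive on all of them. Lemma~\ref{lem:open}, applied at points of order zero, creates the other unbalanced components. Lemma~\ref{lem:split} then creates the prescribed corners.

\smallskip
\emph{The case $b=3$.} All corners lie on one component. Their orders are nonzero elements of $\frac12\ZZ$, at least $-\frac12$, with sum $2$.

Suppose that one of the orders is $-\frac12$. Attach cylinders to two adjacent edges of a square. This gives a flexible pair of pants with corners of orders $-\frac12$ and $\frac52$. We split the second corner by Lemma~\ref{lem:split}.

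Otherwise all orders are positive. The list $(\frac12,\frac32)$ is exception (2). Up to cyclic permutation there are four other lists, and each is realized by $dz^4$ on an explicit surface.
\begin{itemize}
\item For $(\frac12,\frac12,\frac12,\frac12)$, remove from a horizontal cylinder a small square with a horizontal side.
\item For $(1,1)$, slit a horizontal cylinder along a short horizontal segment.
\item For $(2)$, glue one end of a horizontal cylinder of circumference $1$ to half of one end of a horizontal cylinder of circumference $2$. The other half closes up with a corner of angle $3\pi$.
\item For $(\frac12,1,\frac12)$, slit the previous surface along a short vertical segment that bisects this corner.
\end{itemize}
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Applications to meshes}\label{sec:mesh}

For $k\in\{4,6\}$, let $\Lambda=\ZZ[e^{2\pi\ii/k}]$. It is the vertex set of the tiling of $\CC$ by unit squares or unit equilateral triangles. The linear symmetries of this tiling form a group $W$. It consists of the rotations by multiples of $2\pi/k$ and the reflections in the lines whose angle is a multiple of $\pi/k$.

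\begin{lem}\label{lem:rat}
Let $S$ be a compact flat surface with positive angles and geodesic sides, orientable or not. Suppose that it has an atlas whose transition maps have linear parts in $W$, and in which all sides are parallel to edges of the tiling. Then $S$ has a $k$-mesh whose irregular vertices are the singularities, the angle at $v$ being $2\pi d(v)/k$.
\end{lem}

\begin{proof}
Choose a geodesic triangulation whose vertices include the singularities, and a chart for each triangle. The edge vectors satisfy three kinds of homogeneous linear equations. Each triangle closes up, the two copies of an interior edge are related by an element of $W$, and each boundary edge lies on a given line spanned by a $k$-th root of unity. These equations are rational with respect to $\Lambda$, so the rational solutions are dense among the real ones.

A nearby rational solution defines a flat surface with the same angles, because the angles vary continuously in $\frac{2\pi}{k}\ZZ$. After rescaling, all edge vectors lie in $\Lambda$. Place each triangle in $\CC$ with its vertices in $\Lambda$. The gluing maps then preserve the tiling, and the sides run along its edges. The tiling therefore descends to the required mesh.
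\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mesh}]
Suppose first that $S$ is oriented. Put $m(v)=d(v)-k$ at interior vertices and $m(v)=2d(v)-k$ at boundary vertices, and make all signs positive. This is a signed $k$-pattern. A mesh realizes it, once every face is made a regular polygon carrying $dz^k$. Conversely, a realization gives a mesh by Lemma~\ref{lem:rat}.

It remains to translate the exceptions of Theorem~\ref{thm:main}. In the first one, $k$ and the endpoints of $I(C_1)$ and $I(C_2)$ are even. The set $I(C_1)-I(C_2)$ thus misses $2\ZZ$ exactly when its length is $2$. This means that one component is straight and the multiplicities on the other alternate between $-2$ and $2$. In the second exception, the multiplicities $2$ and $6$ correspond to $d(v)=3$ and $d(v)=5$.

Now let $S$ be non-orientable. Cut it along disjoint one-sided curves that avoid the prescribed vertices, so as to obtain a connected oriented surface $S'$ of genus zero with the same Euler characteristic. Give the old sides the positive sign, and declare the new boundary components straight and negative. If $S$ is a M\"obius band without irregular vertices, make the new component positive instead.

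The resulting pattern is not exception (2) of Theorem~\ref{thm:main}, since on a pair of pants it has both signs. It is not exception (1) either, since a non-empty open interval with even endpoints contains an odd integer. Hence it is realizable.

Glue each new component to itself by the translation through half its length. This recovers $S$. The new transition maps are glide reflections along lines whose angle is a multiple of $\pi/k$, so their linear parts lie in $W$. Lemma~\ref{lem:rat} gives the mesh.
\end{proof}

\end{document}
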